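\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bO}{\mathcal{O}}
\DeclareMathOperator{\e}{e}

\begin{document}

\title[Factorials of squares and of primes]{A short solution of the problem of Chen and Liu on factorials of squares and of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $e_p(n!)$ be the exponent of the prime $p$ in $n!$. Morgenbesser and Stoll proved that $e_p(n^2!)$ and $e_p(q!)$, $q$ prime, are equidistributed modulo any $m$, with a power saving, when $n$ and $q$ run through an arithmetic progression. They relied on two deep theorems on the digits of squares and of primes. We give a short proof from first principles, in which both cases follow from one bilinear inequality. We also raise the exponent in their lower bound for $h$-th powers from $4/(3h+1)$ to $2/(h+1)$.
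\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Write $e_p(n)$ for the exponent of $p$ in a positive integer $n$, and $s_p(n)$ for the sum of its digits in base $p$. Legendre's formula reads
\begin{equation}\label{legendre}
 e_p(n!)=\sum_{i\ge1}\left\lfloor\frac{n}{p^i}\right\rfloor=\frac{n-s_p(n)}{p-1}.
\end{equation}
Interest in the residues of these exponents goes back to a parity question of Erd\H{o}s and Graham~\cite{EG80}, which Berend~\cite{Be97} settled. Berend and Kolesnik~\cite{BK07} later established equidistribution along every arithmetic progression. Turning to thinner sequences, Chen and Liu~\cite{CL07} asked the following.

\medskip
\noindent\textbf{Question 1:} Does $e_p(n^2!)$ meet every residue class modulo every $m$?

\smallskip
\noindent\textbf{Question 2:} Does $e_p(q!)$ do so when $q$ runs through the primes?
\medskip

Zhai~\cite{Zh09} dealt with Question~1 for $p\ge 4m-2$. Morgenbesser and Stoll~\cite{MS} then answered both questions by means of asymptotic formulas, which they reduced to two separate and substantial results on $s_p$. For squares they adapted the paper~\cite{MR09} of Mauduit and Rivat, where two applications of van der Corput's inequality lead to a fourfold correlation of truncated digit sums; the estimate for this correlation is the hard part, and is quoted. For primes they quoted a theorem of Martin, Mauduit and Rivat~\cite{MMR14}, which extends~\cite{MR10}. Green~\cite{Gr07} has given a shorter account of~\cite{MR10} for the parity of $s_2(q)$, and M\"ullner and Shubin~\cite{MS26} have recently obtained much more general results on primes through Gowers norms.

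\medskip

Our purpose is to prove the formulas of Morgenbesser and Stoll without using any of these results. The main observation is that squares need no method of their own. If $B$ is a power of $p$, then
\begin{equation}\label{square}
 (n+Bs)^2=(n^2\bmod B)+B\left(2ns+\lfloor n^2/B\rfloor+Bs^2\right).
\end{equation}
The low digits depend on $n$ alone. The remaining digits are those of a product $n\cdot 2s$, shifted by a slowly increasing function of $n$ and by a multiple of $B$. We shall see that the bilinear estimate needed for primes tolerates such shifts at no cost: the second disappears when the high digits are discarded, and the first changes only the arguments of Fourier coefficients. Thus one application of the Cauchy--Schwarz inequality serves for both questions, and neither fourfold correlations nor quadratic exponential sums occur. Besides~\eqref{legendre}, the only number-theoretic tool that we quote is Vaughan's identity.

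\section{Main results}

As usual, $\pi(x;a,d)$ counts the primes $q\le x$ with $q\equiv a\bmod d$. The first statement is the main theorem of~\cite{MS}. There the error terms carry additional factors $(\log x)^{11/4}$ and $(\log x)^3$, and the implied constants may depend on $p$.

\begin{theorem}\label{thm1}
For every prime $p$ and every $m\ge1$ there is $\delta=\delta(p,m)>0$ such that, for all $x\ge2$, $d\ge1$, $0\le a<d$ and $0\le r<m$,
\[
 \#\{n<x:\ n\equiv a\bmod d,\ e_p(n^2!)\equiv r\bmod m\}=\frac{x}{dm}+\bO(x^{1-\delta})
\]
and
\[
 \#\{q<x \text{ prime}:\ q\equiv a\bmod d,\ e_p(q!)\equiv r\bmod m\}=\frac{\pi(x;a,d)}{m}+\bO(x^{1-\delta}).
\]
The implied constants are absolute.
\end{theorem}

Several ideas in the proof are due to Mauduit and Rivat. Proposition~\ref{bilinear} follows the plan of their type~II estimate in~\cite{MR10} (see also~\cite{Gr07}): discard the high digits, expand in a Fourier series, and sort pairs of frequencies by a greatest common divisor. Lemma~\ref{fourier} is a qualitative form of their Fourier bounds, whose extreme cases go back to Gelfond~\cite{Ge68} and to Fouvry and Mauduit~\cite{FM96}. Freezing the low digits by moving in multiples of $B$ comes from~\cite{MR09}. What we add is the admission of shifts in Proposition~\ref{bilinear}, which turns the sum over squares into a type~II sum, and a proof of Lemma~\ref{fourier} that needs no trigonometric estimates.

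The second result of~\cite{MS} is a lower bound of order $x^{4/(3h+1)}$ for $h$-th powers, based on a four-parameter construction of Stoll~\cite{St12}. Two parameters are enough, and they give more. This part is independent of Theorem~\ref{thm1}.

\begin{theorem}\label{thm2}
Given a prime $p$ and integers $h\ge2$ and $d,m\ge1$, there are effectively computable $C,C'>0$ such that, for all $x\ge C$, $0\le a<d$ and $0\le r<m$,
\[
 \#\{n<x:\ n\equiv a\bmod d,\ e_p(n^h!)\equiv r\bmod m\}\ge C'x^{2/(h+1)}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm1}}

Summation variables are nonnegative integers, $1$ counts as a power of $p$, and $\e(t)=\exp(2\pi i t)$. Fix a real number $\alpha\notin\Z$. For real $\theta$ put
\[
 f_\theta(n)=\e\bigl(\alpha\, e_p(n!)+\theta n\bigr),\qquad
 F_W(\theta)=\frac1W\Bigl|\sum_{n<W}f_\theta(n)\Bigr|.
\]
In the three auxiliary results below, all constants depend only on $p$ and $\alpha$. In particular, every bound is uniform in $\theta$.

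Let $B$ be a power of $p$, $0\le u<B$ and $v\ge0$. Splitting the sum in~\eqref{legendre} at $p^i=B$ gives $e_p((u+Bv)!)=e_p(u!)+v\,e_p(B!)+e_p(v!)$. Hence
\begin{equation}\label{split}
 f_\theta(u+Bv)=f_\theta(u)f_{\theta'}(v),\qquad\text{where }\theta'=B\theta+\alpha\, e_p(B!).
\end{equation}

\begin{lemma}\label{fourier}
There is $c\in(0,1]$ such that, for all powers $D\le W$ of $p$ and all $b\in\Z$,
\[
 \sum_{\substack{k<W\\ k\equiv b\bmod D}}F_W(\theta+k/W)\ll (W/D)^{1/2}\,W^{-c}.
\]
\end{lemma}

\begin{proof}
Set
\[
 A(W)=\max_\theta F_W(\theta),\qquad L(W)=\max_\theta\, W^{-1/2}\sum_{k<W}F_W(\theta+k/W).
\]
The maxima exist because $F_W$ is continuous and has period $1$. Both are at most $1$, since $\sum_{k<W}F_W(\theta+k/W)^2=1$ by Parseval's identity.

We claim that both are less than $1$ for $W=P:=p^3$. Note that
\[
 f_\theta(n)\overline{f_\theta(n-1)}=\e(\theta)\e(\alpha\, e_p(n))\qquad(n\ge1).
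\]
This takes different values at $n=1$ and $n=p$, so $f_\theta$ is not constant on $[0,P)$, and $A(P)<1$. If $L(P)=1$, then for some $\theta$ the numbers $F_P(\theta+k/P)$ are all equal, and therefore
\[
 0=P\sum_{k<P}F_P(\theta+k/P)^2\e(-k/P)
 =f_\theta(0)\overline{f_\theta(P-1)}+\sum_{0<n<P}\e(\theta)\e(\alpha\, e_p(n)).
\]
On the right are $P$ terms of modulus $1$. Those with $p\nmid n$ equal $\e(\theta)$ and make up at least half, so all the others must equal $-\e(\theta)$. Taking $n=p$ and $n=p^2$ gives $\e(\alpha)=\e(2\alpha)=-1$, which is absurd. This proves the claim, and we choose $c\in(0,1]$ with $A(P),L(P)\le P^{-c}$.

Now let $W=VD$. By~\eqref{split} with $B=V$ we have $F_W(\theta)=F_V(\theta)F_D(\theta')$, so $A(W)\le A(V)A(D)$. For the same reason, the sum in the lemma equals
\begin{equation}\label{class}
 F_D(\theta'+b/D)\sum_{j<V}F_V(\theta+b/W+j/V)\le F_D(\theta'+b/D)\,V^{1/2}L(V).
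\end{equation}
Summing over $b<D$ gives $L(W)\le L(V)L(D)$. Consequently $A(W),L(W)\ll W^{-c}$ for all powers $W$ of $p$, and~\eqref{class} is $\ll D^{-c}V^{1/2-c}$, as required.
\end{proof}

The next inequality is the core of the proof. Put $\kappa=c/12$.

\begin{prop}\label{bilinear}
Let $1\le S\le N$ be integers and let $B\ge S^2$ be a power of $p$. Let $0\le u_0\le u_1\le\dots\le u_{N-1}\le N$ and $v_0,\dots,v_{S-1}\ge0$ be integers, and let $|a_n|\le1$. Then
\[
 T:=\sum_{s<S}\Bigl|\sum_{n<N}a_nf_\theta(ns+u_n+Bv_s)\Bigr|\ll NS^{1-\kappa}.
\]
\end{prop}

\begin{proof}
Let $R=\lfloor S^{c/6}\rfloor$ and let $W$ be the largest power of $p$ not exceeding $SR^2$. Then $W\le S^2$, so $W$ divides $B$. Put $g(y)=f_\theta(y\bmod W)$, and partition the range of $n$ into at most $2N/R$ intervals $I$, each containing at most $R$ integers.

For fixed $s$, the integer $\lfloor(ns+u_n)/W\rfloor$ is nondecreasing in $n$ and lies in $[0,NS/W]$. It is therefore constant on each $I$, with at most $NS/W\ll N/R^2$ exceptions. Where it is constant, \eqref{split} shows that $f_\theta(ns+u_n+Bv_s)$ is $g(ns+u_n)$ times a factor of modulus $1$ that does not depend on $n\in I$. Thus
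\[
 T\le\sum_{s<S}\sum_I\Bigl|\sum_{n\in I}a_n\,g(ns+u_n)\Bigr|+\bO(NS/R).
\]
We apply the Cauchy--Schwarz inequality and expand the square. The diagonal terms sum to at most $NS$, so
\[
 T^2\ll\frac{NS}{R}\Bigl(NS+\sum_{0<\ell<R}C_\ell\Bigr),
\]
where
\[
 C_\ell=\sum_{n<N-\ell}\Bigl|\sum_{s<S}g((n+\ell)s+u_{n+\ell})\,\overline{g(ns+u_n)}\Bigr|.
\]
It suffices to show that $C_\ell\ll NS/R$, for then $T\ll NSR^{-1/2}\ll NS^{1-\kappa}$.

By Fourier inversion, $g(y)=\sum_{k<W}\gamma_k\e(-ky/W)$ with $|\gamma_k|=F_W(\theta+k/W)$. Let $K(t)=|\sum_{s<S}\e(st/W)|$. The shifts $u_n$ and $u_{n+\ell}$ contribute only factors of modulus $1$ that are independent of $s$, whence
\[
 C_\ell\le\sum_{j,k<W}|\gamma_j\gamma_k|\sum_{n<N}K\bigl((k-j)n+k\ell\bigr).
\]
Let $D=\gcd(k-j,W)$. As $n$ runs through $W$ consecutive integers, $(k-j)n+k\ell$ runs $D$ times through the residues $t$ modulo $W$ with $t\equiv k\ell\bmod D$. Hence
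\[
 C_\ell\le\Bigl(\frac NW+1\Bigr)\sum_{t<W}K(t)\sum_{D\mid W}D
 \sum_{\substack{k<W\\ k\ell\equiv t\bmod D}}|\gamma_k|
 \sum_{\substack{j<W\\ j\equiv k\bmod D}}|\gamma_j|.
\]
The condition $k\ell\equiv t\bmod D$ confines $k$ to at most $\ell<R$ classes modulo $D$. By Lemma~\ref{fourier}, used twice, each of the $\bO(\log 2W)$ terms of the sum over $D$ is $\ll RW^{1-2c}$. The usual bound for geometric sums gives $\sum_{t<W}K(t)\ll W\log 2W$, since $K(0)=S<pW$. Using $W\le SR^2\le NR^2$ and $R^6\le S^c$, we conclude that
\[
 C_\ell\ll (N+W)RW^{1-2c}(\log 2W)^2\ll NR^3W^{1-c}\le NR^5S^{1-c}\le NS/R.\qedhere
\]
\end{proof}

\begin{prop}\label{sums}
Let $\sigma=c\kappa/9$. For $x\ge2$ and all real $\theta,\beta$ we have
\[
 \sum_{n<x}f_\theta(n^2)\e(\beta n)\ll x^{1-\sigma}
 \qquad\text{and}\qquad
 \sum_{\substack{q<x\\ q\text{ prime}}}f_\theta(q)\ll x^{1-\sigma}.
\]
\end{prop}

\begin{proof}
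\emph{Squares.} Let $S$ be the least power of $p$ with $S^3\ge2x$, and take $B=N=S^2$. Apart from at most $B$ terms, the sum runs over the integers $n+Bs$ with $n<B$ and $s<\lfloor x/B\rfloor$; note that $2s<S$. By~\eqref{square} and~\eqref{split}, the term belonging to $n+Bs$ is
\[
 \e(\beta Bs)\,a_n\,f_{\theta'}(n\cdot 2s+u_n+Bv_{2s}),
\]
where $a_n=f_\theta(n^2\bmod B)\e(\beta n)$, $u_n=\lfloor n^2/B\rfloor$ and $v_{2s}=s^2$. Set the remaining $v_j$ equal to $0$. Proposition~\ref{bilinear} shows that the sum is $\ll S^{3-\kappa}+B\ll x^{1-\kappa/3}$.

\smallskip
\emph{Primes.} Lemma~\ref{fourier} with $D=W$ gives $F_W(\theta)\ll W^{-c}$. By~\eqref{split}, the sum of $f_\theta$ over any block $[vW,(v+1)W)$ is then $\ll W^{1-c}$. Taking $W\asymp x^{1/2}$, we obtain the case $k=1$ of
\begin{equation}\label{typeI}
 \sum_{\substack{n<y\\ k\mid n}}f_\theta(n)\ll x^{1-c/2}\qquad(y\le x,\ k\ge1).
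\end{equation}
The general case follows on replacing $\theta$ by $\theta+j/k$ and averaging over $j<k$.

Let $U=x^{c/8}$. Split the M\"obius and von Mangoldt functions as $\mu=\mu_1+\mu_2$ and $\Lambda=\Lambda_1+\Lambda_2$, where $\mu_1$ and $\Lambda_1$ are the restrictions to $[1,U]$. Vaughan's identity \cite[\S13.4]{IK04} states that
\[
 \Lambda=\Lambda_1+\mu_1*\log-\mu_1*\Lambda_1*1+\mu_2*(\Lambda_2*1).
\]
We insert this into $\sum_{0<n<x}\Lambda(n)f_\theta(n)$. By~\eqref{typeI} and partial summation, the first three terms contribute $\ll U^2x^{1-c/2}\log x=x^{1-c/4}\log x$. The fourth contributes
\[
 \sum_{\substack{k,l>U\\ kl<x}}\mu(k)\,b_l\,f_\theta(kl),\qquad\text{where }0\le b_l=(\Lambda_2*1)(l)\le\log l.
\]
Divide this sum into $\bO((\log x)^2)$ boxes $X/2\le k<X$, $Y/2\le l<Y$, where $X,Y>U$ are powers of $2$ with $XY<4x$. The indicator of $kl<x$ equals $\int_0^1\e(klt)\Phi(t)\,dt$, where $\Phi(t)=\sum_{j<x}\e(-jt)$ and $\int_0^1|\Phi(t)|\,dt\ll\log x$. Since $f_\theta(kl)\e(klt)=f_{\theta+t}(kl)$, Proposition~\ref{bilinear} applies under the integral, with $S=\min(X,Y)$, $N=\max(X,Y)$ and no shifts. Each box thus contributes $\ll xU^{-\kappa}(\log x)^2$. Altogether
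\[
 \sum_{0<n<x}\Lambda(n)f_\theta(n)\ll x^{1-c\kappa/8}(\log x)^4.
\]
Proper prime powers account for $\bO(x^{1/2}\log x)$, and partial summation removes the weight $\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $n$ run through the nonnegative integers below $x$ and put $h=2$, or let $n$ run through the primes below $x$ and put $h=1$. In either case the number to be evaluated is
\[
 \frac1{dm}\sum_{j<d}\sum_{k<m}\sum_n\e\Bigl(\frac{j(n-a)}{d}+\frac{k(e_p(n^h!)-r)}{m}\Bigr).
\]
The terms with $k=0$ give the main term, with an error of at most $1$. For $0<k<m$ we bound the sum over $n$ by Proposition~\ref{sums} with $\alpha=k/m$. The total error $E$ therefore satisfies $|E|\le Mx^{1-\tau}$, where $M,\tau>0$ depend only on $p$ and $m$. Trivially we also have $|E|\le2x$. Choosing $\eta\in(0,1)$ with $M^\eta\le2$, we get
\[
 |E|\le(2x)^{1-\eta}(Mx^{1-\tau})^\eta\le4x^{1-\eta\tau}.\qedhere
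\]
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

As in~\cite{St12} and~\cite{MS}, we evaluate a polynomial at a power of $p$ so that its coefficients occupy separate blocks of digits. There a negative coefficient is used to change the digit sum. Here we let the two lowest blocks overlap slightly and prescribe the number of carries.

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $Q=dm(p-1)$, $v_0=a+d$ and $\nu=e_p(hv_0^{h-1})$. By the Chinese remainder theorem there is a multiple $u_0$ of $Q/p^{e_p(Q)}$ with $hu_0v_0^{h-1}\equiv p^\nu\bmod p^{\nu+m}$. Let $\lambda$ be a large integer and $Y=p^{\lambda/h}$. There are $\gg Y^2$ pairs $(u,v)$ of positive integers with
\[
 (u,v)\equiv(u_0,v_0)\bmod Qp^{\nu+m},\qquad u\le 2^{-h}p^{-\nu-m}Y,\qquad p^\lambda-p^{\lambda-m}\le v^h<p^\lambda.
\]
Fix such a pair and set $c_i=\binom hi u^iv^{h-i}$. Then $0<c_i<p^{\lambda-\nu-m}$ for $1\le i\le h$, and $c_1\equiv p^\nu\bmod p^{\nu+m}$.

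For $0\le j<m$ let $k=\lambda-\nu-j$ and $n_j=v+p^ku$. As $\lambda$ is large, we have $2k>\lambda$ and $n_j\equiv v_0\bmod Q$; in particular $n_j\equiv a\bmod d$. In
\[
 n_j^h=(v^h+p^{\lambda-j})+(c_1-p^\nu)p^k+c_2p^{2k}+\dots+c_hp^{hk},
\]
the first term is less than $p^{\lambda+1}$, the others are nonnegative multiples of $p^{\lambda+1}$, and $c_i<p^k$ for $i\ge1$. So the terms occupy disjoint sets of digit positions. The $m$ leading digits of $v^h$ equal $p-1$, and adding $p^{\lambda-j}$ turns $j$ of them into $0$ and creates a new leading digit $1$. It follows that $s_p(n_j^h)=s_p(n_0^h)-j(p-1)$. Since $n_j^h\equiv n_0^h\bmod m(p-1)$, formula~\eqref{legendre} yields
\[
 e_p(n_j^h!)\equiv e_p(n_0^h!)+j\bmod m.
\]
Thus every pair supplies some $n_j$ with $e_p(n_j^h!)\equiv r\bmod m$. As $v<Y<p^k$, the numbers $j$ and $n_j$ determine the pair, so no integer is supplied more than $m$ times. Finally $n_j<p^k(u+1)\le Y^{h+1}$, and it remains to take $\lambda$ maximal with $Y^{h+1}\le x$. The threshold for $\lambda$ and the implied constant can be computed from $p,h,d,m$.
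\end{proof}

\section{Concluding remarks}

If $\alpha=-(p-1)\gamma$, then~\eqref{legendre} gives $f_{\gamma+\theta}(n)=\e(\gamma s_p(n)+\theta n)$. For prime bases, Proposition~\ref{sums} therefore reproves the power savings of~\cite{MR09} and~\cite{MR10}, together with the twisted forms used in~\cite{MS}. We have made no attempt to obtain good exponents.

Our reduction is special to degree two, since the analogue of~\eqref{square} for cubes contains the mixed terms $3n^2s$ and $3Bns^2$. Spiegelhofer~\cite{Sp23} has treated the parity of $s_2(n^3)$ by other means. M\"ullner and Shubin~\cite{MS26} also report a recent preprint, which we have not seen, that claims to settle Gelfond's problem on digit sums of polynomial values in every degree. Such a result, in a form allowing a congruence condition on $n$, would replace Theorem~\ref{thm2} by an asymptotic formula.

\end{document}
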